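\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title{Existence of Pair Potentials for Hard-Core Pair Correlations\\ at Every Density below the Realizability Threshold}
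\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence part of the inverse Henderson problem, which asks for a pair potential whose infinite volume equilibrium state has a prescribed density and pair correlation function. Previous existence theorems in infinite volume require a small density. We assume that the pair correlation function vanishes on a hard core, is bounded away from zero outside it, and approaches one summably. We prove that a solution then exists, in every dimension, at every density below the supremum of those at which the function is realized by any point process. The potential is unique and decays at infinity, and it is the weak limit of the minimizers of a convex error functional over finite dimensional spaces. Every realization of maximal entropy minimizes the associated free energy and satisfies the DLR equations. We do not prove that the potential is integrable, so both properties are stated in the renormalized form used for long-range interactions. The main step is a coercivity estimate, which we derive from realizability alone. An example shows that existence can fail without a hard core.
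\end{abstract}
{\bf Keywords}: inverse Henderson problem, realizability, maximum entropy, coercivity, DLR equations

\tableofcontents

\section{Introduction}

Can the measured pair statistics of a liquid always be explained by a force between pairs of particles? Does the answer change if the data come from a system with many-body forces, or from one that is not in equilibrium? If such a force exists, can it be obtained by convex minimization? Effective pair potentials are routinely fitted to pair correlation functions in the theory of liquids and in coarse-graining. The fitted systems are usually dense, whereas the available existence theorems concern dilute gases. In this paper we remove the low density assumption for systems with a hard core.

\subsection{General framework}

Let $d\ge1$ and $D=\{z\in\R^d:|z|\ge1\}$. A set $\gamma\subset\R^d$ is \emph{hard-core} if the differences of its distinct points lie in $D$. We identify $\gamma$ with its counting measure and write $\langle b,\gamma\rangle=\sum_{x\in\gamma}b(x)$. Unless stated otherwise, a \emph{process} is a probability law on hard-core sets. Its one-point and two-point correlation functions are $m_Q(x)$ and $w_Q(x,y)$, and $k_Q=w_Q-m_Q\otimes m_Q$. We denote by $\cP_\rho$ the set of stationary processes of density $\rho$. For these, $w_Q$ is regarded as a function, or in general a measure, in the variable $y-x$.

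Let $\Pi$ be the Poisson process of unit intensity, let $H_\Delta(Q)$ be the relative entropy of $Q$ with respect to $\Pi$ in a bounded set $\Delta$, and let
\[
I(Q)=\lim_{n\to\infty}n^{-d}H_{[0,n)^d}(Q).
\]
Maximizing the thermodynamic entropy means minimizing $I$. We measure summability in the space $W$ with norm
\[
\|c\|_W=\sum_{j\in\Z^d}\ \esssup_{j+[0,1)^d}|c| .
\]
The data are a density $\rho$ and an even measurable function $g$ with
\begin{equation}\label{G}
g=0\ \text{ on }\{|z|<1\},\qquad \inf_D g>0,\qquad g-1\in W .
\end{equation}
We put $w=\rho^2g$ and $k=\rho^2(g-1)$. A \emph{realization} of $(\rho,g)$ is a process $Q\in\cP_\rho$ with $w_Q=w$. Independent thinning lowers the density without changing $g$. Hence $g$ is realizable at all densities below a threshold $\overline\rho(g)$ and at none above it. Under \eqref{G} one has $\overline\rho(g)>0$, see \cite[Theorem 3.1]{KLS}.

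\subsection{The inverse Henderson problem}

Henderson \cite{Hen} showed that in a finite system the pair correlation determines the pair potential. Frommer, Hanke and Jansen \cite{FHJ} proved the corresponding uniqueness theorem in infinite volume, and closed their paper by posing the existence problem, which they describe as widely open. Zhang and Torquato \cite{ZT} conjectured that every realizable pair correlation function is that of an equilibrium state of some pair potential. Numerical evidence, including the step function $g=1_D$, is given in \cite{WST}.

Two earlier results are closest to ours. Koralov \cite{Kor05,Kor07} proved existence on $\Z^d$, and on $\R^d$ with a hard core, when $\rho$ is sufficiently small and $g$ is close to the step function. Kuna, Lebowitz and Speer \cite[Section 6]{KLS} proved existence for all $\rho<\overline\rho(g)$ when space is replaced by a finite set. For finite systems in the continuum we refer to \cite{CC,Nav}, and for a recent inversion formula in terms of correlation functions to \cite{FKT}.

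\subsection{The earlier approaches and their limitations}

Koralov's method inverts the cluster expansion and is confined to its region of convergence. The method of \cite{KLS} obtains the potential as a Lagrange multiplier for the entropy. It needs no expansion, but it does not control the multiplier as the volume grows. Even a bounded sequence of multipliers could concentrate on a null set of distances or of frequencies. Moreover, the limit need not be known to be integrable, and then the standard passage from the variational principle to the Dobrushin--Lanford--Ruelle (DLR) equations is not available.

\subsection{A variational approach to the existence of pair potentials}

Our finite dimensional approximation of the potential, Theorem \ref{thm}(iv), follows the scheme introduced by Bongini, Fornasier, Hansen and Maggioni \cite{BFHM} for learning interaction kernels from trajectories. Instead of inverting a nonlinear forward map, they minimize a convex error functional over growing finite dimensional spaces, and control the kernel by a coercivity inequality tied to the distribution of pair distances. In their setting the kernel is known to exist and coercivity is a hypothesis. Here we prove coercivity and use it to produce the potential.

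The \emph{admissible potentials} form the space
\[
X=\Big\{u:D\to\R\text{ even}\ :\ \|u\|_X=\sup_x\int_{D\cap B(x,1)}|u|<\infty\Big\}.
\]
The temperature is absorbed in $u$. For a finite set $\xi$ we let $U(\xi)=\sum_{\{x,y\}\subset\xi}u(x-y)$ if $\xi$ is hard-core, and $U(\xi)=+\infty$ otherwise.

\begin{definition}\label{def:eq}
A process is an \emph{equilibrium state} for $u\in X$ at density $\rho$ if it minimizes
\[
\cF_u(Q)=I(Q)+\frac12\int_Du\,(w_Q-\rho^2)
\]
among all $Q\in\cP_\rho$ with $w_Q-\rho^2\in W$.
\end{definition}

\begin{definition}\label{def:dlr}
A process is a \emph{Gibbs state} for $u\in X$ if, for every cube $\Lambda$, the conditional law of $\gamma\cap\Lambda$ given $\omega=\gamma\setminus\Lambda$ has a $\Pi$-density proportional to
\begin{equation}\label{dlr}
\exp\Big(-U(\xi)-\sum_{x\in\xi}\Phi_\Lambda(x,\omega)\Big),
\end{equation}
with fields $\Phi_\Lambda\in(-\infty,\infty]$ satisfying the following, almost surely and for a.e.\ $x\in\Lambda$. The value $\Phi_\Lambda(x,\omega)$ is finite exactly when $\dist(x,\omega)\ge1$, and for cubes $\Lambda\subset\Lambda'$
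\begin{equation}\label{cons}
\Phi_\Lambda(x,\gamma\setminus\Lambda)=\sum_{y\in\gamma\cap(\Lambda'\setminus\Lambda)}u(x-y)+\Phi_{\Lambda'}(x,\gamma\setminus\Lambda').
\end{equation}
\end{definition}

The subtraction of $\rho^2$ in $\cF_u$ is the usual neutralizing background; for integrable $u$ it changes the free energy by a constant. Identity \eqref{cons} says that $\Phi_\Lambda$ is the sum of $u$ over the exterior particles, renormalized by a term that depends only on arbitrarily distant ones. Grand canonical DLR equations with such a compensator are used for Riesz gases in \cite{DV}.

Let $I^*$ be the infimum of $I$ over the realizations of $(\rho,g)$, and let $X_c$ be the space of even continuous functions with compact support in $D$. For $v\in X_c$ we define the \emph{error functional}
\begin{equation}\label{error}
\cE(v)=I^*-\inf_{Q\in\cP_\rho}\Big\{I(Q)+\frac12\int_Dv\,(w_Q-w)\Big\}.
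\end{equation}
It is convex, and apart from the constant $I^*$ the function $g$ enters it linearly. It takes the place of the least squares functional of \cite{BFHM}. Up to a constant, it is the relative entropy functional of Shell \cite{Shell}, studied in infinite volume by Frommer and Hanke \cite{FH}. They point out that for general data it is unclear whether it is bounded below or attains its infimum. Our question is the following.
\begin{itemize}
\item[(Q)] Do the minimizers of $\cE$ over finite dimensional spaces converge, and does their limit solve the inverse problem, if we know only that $\rho<\overline\rho(g)$?
\end{itemize}

\begin{theorem}\label{thm}
Let $g$ satisfy \eqref{G} and let $0<\rho<\overline\rho(g)$. Then $I^*$ is finite and attained, and there is $u\in X$ with the following properties.
\begin{enumerate}
\item[(i)] Every realization $P$ of $(\rho,g)$ with $I(P)=I^*$ is an equilibrium state and a Gibbs state for $u$.
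\item[(ii)] If some realization of $(\rho,g)$ is an equilibrium state for $v\in X$, then $v=u$ a.e.
\item[(iii)] We have $\int_{B(x,1)}|u|\to0$ as $|x|\to\infty$, and the Fourier transform of $u1_D$ is a locally integrable function.
\item[(iv)] Let $V_1\subset V_2\subset\cdots$ be finite dimensional subspaces of $X_c$ whose union is dense in $X_c$ for $\|\cdot\|_W$. Then $\cE$ has a minimizer $v_N$ on $V_N$, and for any choice of minimizers $\int_Dv_Nc\to\int_Duc$ for all $c\in W$.
\end{enumerate}
\end{theorem}

\subsection{Scope of the result}

The range of densities is optimal except for its endpoint, since above $\overline\rho(g)$ there is no realization at all. No mixing or absence of phase transitions is assumed. For the data \eqref{G} and $\rho<\overline\rho(g)$, Theorem \ref{thm} proves the conjecture of \cite{ZT} in the sense of Definitions \ref{def:eq} and \ref{def:dlr}, and carries the theorem of \cite{KLS} from finite sets to $\R^d$.

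We do not prove that $u$ is integrable, as it is in Koralov's regime, and we do not identify the compensator in \eqref{cons}. In Section \ref{sec:scope} we show that the problem has a solution among the classical hard-core potentials of \cite{FHJ,FH} exactly when our $u$ belongs to that class. We also show there that the conjecture of \cite{ZT} fails without a hard core.

Section \ref{sec:prelim} collects tools for gluing processes, whose proofs are in the Appendix. Section \ref{sec:coerc} proves coercivity, and Section \ref{sec:limit} identifies the limit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and covariance}

We write $H(\mu)$ for the relative entropy of a law $\mu$ on a bounded region. It is convex, decreases under restriction, and is additive for independent configurations in disjoint regions. The empty configuration in $\Delta$ has entropy $|\Delta|$. For stationary $Q$, superadditivity gives $I(Q)=\sup_\Delta H_\Delta(Q)/|\Delta|$, the supremum being over cubes, see \cite{GZ}. Thus $I$ is convex, also for countable mixtures, and lower semicontinuous on the weakly compact set $\cP_\rho$. The map $Q\mapsto w_Q$ is vaguely continuous on $\cP_\rho$. Averaging a periodic process over its translates does not increase $I$.

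We need two bounds for thinning.
\begin{enumerate}
\item[(T1)] Independent thinning with retention probability $q(x)$ increases $H_\Delta$ by at most $\int_\Delta(1-q)$. Indeed, relative entropy decreases when both laws are thinned, and the thinned Poisson process has $\Pi$-density at most $\exp\int_\Delta(1-q)$.
\item[(T2)] An arbitrary random deletion of points increases $H_\Delta$ by at most $|\Delta|$. To see this, compare the pair (kept points, deleted points) with $\Pi\otimes\Pi$. If $n$ is the mean total number of points, the union contributes $H_\Delta+|\Delta|-n\log2$, and its splitting contributes at most $n\log 2$.
\end{enumerate}

For a realization of $(\rho,g)$, the covariance operator of $\gamma$ is the Fourier multiplier $\rho+\widehat k$. Choose $\rho_1\in(\rho,\overline\rho(g))$. The multiplier at density $\rho_1$ is nonnegative, so
\begin{equation}\label{spec}
0<s_-:=\rho(1-\rho/\rho_1)\le\rho+\widehat k\le\rho+\|k\|_1=:s_+ .
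\end{equation}

\subsection{Perturbations and periodic kernels}

For $Q\in\cP_\rho$ we put $c_Q=w_Q-w$. Let $\sigma(c)=\|c\|_\infty+\|c\|_2$. We denote by $Y$ the space of even functions vanishing outside $D$ with
\[
\|c\|_Y=\|\widehat c\|_\infty+\sigma(c)<\infty .
\]
The space $W_0$ of even functions in $W$ vanishing outside $D$ embeds continuously in $Y$. We write $O_W(a)$ for an element of $W_0$ of norm at most $Ca$.

The mean of an $L\Z^d$-periodic function $\theta$ is denoted by $\langle\theta\rangle$. For a kernel $K(x,y)$ invariant under simultaneous translations by $L\Z^d$ we set
\[
\overline K(z)=\frac{1_D(z)}{L^d}\int_{[0,L)^d}K(x,x+z)\,dx,\qquad
\sigma(K)=\|K\|_\infty+\Big(\frac1{L^{d}}\int_{[0,L)^d}\int_{\R^d}K^2\Big)^{1/2}.
\]
The quantity $\sigma(K)$ is invariant under transposition. Averaging over translations does not increase the operator norm on $L^2$. Hence, for symmetric $K$,
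\begin{equation}\label{avg}
\sigma(\overline K)\le\sigma(K),\qquad \|\widehat{\overline K}\|_\infty\le\|K\|_{\rm op}+C\|K\|_\infty .
\end{equation}
We write $\theta K\theta$ for the kernel $\theta(x)K(x,y)\theta(y)$.

\subsection{Modifying and gluing hard-core processes}\label{sec:glue}

The statements of this subsection hold for every $\rho\in(0,\overline\rho(g))$. The first one removes or adds a small amount of pairs.

\begin{lemma}\label{lem:surgery}
Fix a cube $\Lambda$ and $M>0$, on which the constants may depend.
\begin{enumerate}
\item[(a)] Let $\mu$ be the restriction to $\Lambda$ of a stationary point process with $w_\mu\le M$ whose points are at least $1/2$ apart, and let $F=-F\subset\R^d$. Define $\mu'$ by replacing with $\emptyset$ every configuration that has a difference in $F$. Then $w_{\mu'}\le w_\mu$, we have $w_{\mu'}(x,y)=0$ for $x-y\in F$, and
\[
|m_{\mu'}-m_\mu|(x)+\int_\Lambda(w_\mu-w_{\mu'})(x,y)\,dy\le C|F| .
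\]
For fixed $\mu$ of finite entropy, $H(\mu')$ is finite and is at most $H(\mu)+o(1)$ as $|F|\to0$.
\item[(b)] Let $\mu$ be a hard-core law on $\Lambda$ with $m_\mu,w_\mu\le M$. Let $0\le h\le M$ be a symmetric kernel on $\Lambda^2$ vanishing for $|x-y|<1$, with $\eta=\sup_x\int h(x,y)\,dy$ small. Then there is a hard-core law $\mu'$ with $m_{\mu'}=m_\mu+O(\eta)$ and $w_{\mu'}=w_\mu+h+O(\eta)$ uniformly, and $H(\mu')\le H(\mu)+O(\eta\log(1/\eta))$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
For every cube $\Lambda$ and $\eta>0$ there is a hard-core law $\mu$ on $\Lambda$ with $H(\mu)<\infty$, $|m_\mu-\rho|\le\eta$ and $|w_\mu(x,y)-w(x-y)|\le\eta$ a.e.
\end{lemma}

Independent samples can be placed side by side only if empty corridors separate them. The density then becomes periodic, and after averaging over translations the correlations no longer decay. The next lemma uses the gap between $\rho$ and $\overline\rho(g)$ to make the density exactly constant.

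\begin{lemma}\label{lem:repair}
There is $r=r(d,g,\rho)$ with the following property. Let $Q$ be an $L\Z^d$-periodic process with $m_Q,w_Q\le M$, and put
\[
\alpha(x)=\esssup_y|m_Q(y)-\rho|\,e^{-|x-y|/r}.
\]
Then there are $Q^\sharp\in\cP_\rho$ and a periodic $\theta:\R^d\to[0,1]$ with $1-\theta\le C\alpha$ such that
\[
I(Q^\sharp)\le I(Q)+C\langle\alpha\rangle,\qquad
c_{Q^\sharp}=\overline{\theta k_Q\theta}-k1_D+O_W(\langle\alpha\rangle).
\]
The constants depend on $d,g,\rho,M$, but not on $L$.
\end{lemma}

We call the cubes $\Lambda_i=Li+[0,L-1]^d$, $i\in\Z^d$, \emph{blocks}, and denote their union by $\Lambda_*$. Let $\chi(x,y)$ be the indicator that $x$ and $y$ lie in the same block, and let $k_*(x,y)=k(x-y)\chi(x,y)$.

\begin{corollary}\label{cor:glue}
Let $Q$ be a periodic process with all its points in $\Lambda_*$, with $|m_Q-\rho|\le1/L$ on $\Lambda_*$ and $w_Q\le M$. Write $k_Q=k_*+K$. Then $\langle1-\theta\rangle\le C/L$,
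\begin{equation}\label{Theta}
0\le1-\overline{\theta\chi\theta}(z)\le\min\{1,C(1+|z|)/L\}\qquad(z\in D),
\end{equation}
and
\[
I(Q^\sharp)\le I(Q)+\delta_L,\qquad c_{Q^\sharp}=\overline{\theta K\theta}+O_W(\delta_L).
\]
Here $\delta_L\ge d/L$ depends only on $L,d,g,\rho,M$, and $\delta_L\to0$ as $L\to\infty$.
\end{corollary}

\begin{proof}
We have $\alpha(x)\le1/L+\rho\exp(-\dist(x,\Lambda_*^c)/r)$, so $\langle\alpha\rangle\le C/L$. This gives the bounds on $\theta$. Since $k\in W$, \eqref{Theta} and dominated convergence show that $\overline{\theta k_*\theta}-k1_D$ tends to zero in $W$, uniformly in $Q$.
\end{proof}

\section{Coercivity of the error functional}\label{sec:coerc}

The entropy cost of changing the pair correlation by $c$ is
\[
\Psi(c)=\inf\{I(Q):Q\in\cP_\rho,\ c_Q=c\}-I^* .
\]
Once we know that $I^*<\infty$, this is a convex function, bounded below, with $\Psi(0)=0$. With $\ell_v(c)=-\frac12\int_Dvc$, definition \eqref{error} becomes
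\begin{equation}\label{dual}
\cE(v)=\sup_c\{\ell_v(c)-\Psi(c)\},
\end{equation}
where $c$ ranges over even signed Radon measures on $D$. Lower bounds on $\cE$ therefore follow from upper bounds on $\Psi$, that is, from constructions of processes.

\subsection{Summable perturbations}

\begin{proposition}\label{prop:W}
The value $I^*$ is finite and attained. There are $\eps_1,C>0$ such that $\Psi(c)\le C\|c\|_W$ for all $c\in W_0$ with $\|c\|_W\le\eps_1$.
\end{proposition}

\begin{proof}
We first apply Section \ref{sec:glue} at a density $\rho_1\in(\rho,\overline\rho(g))$. Fill the blocks independently with the law of Lemma \ref{lem:local} for $\eta=L^{-d-1}$. Corollary \ref{cor:glue} gives $Q_1\in\cP_{\rho_1}$ with $I(Q_1)<\infty$ and $w_{Q_1}=\rho_1^2g_1$, where $\|g_1-g\|_W$ is as small as we wish.

Put $p=\rho/\rho_1$ and $\kappa=2p^2/\min(p,1-p)^2$. There is $\eps_0=\eps_0(d,p)>0$ such that every $h\in W_0$ with $\|h\|_W\le\eps_0$ has a version with
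\[
\kappa\sum_{y\in\gamma\setminus\{x\}}|h(x-y)|\le\tfrac14
\]
for all hard-core $\gamma$ and $x\in\gamma$. Given a sample $\gamma$ of $Q_1$, join each pair $\{x,y\}$ by an edge, independently, with probability $\kappa|h(x-y)|$. The probability $a_{xy}$ that this edge is present and meets no other edge is at least $\kappa|h(x-y)|/2$.

Now retain each point with probability $p$. Given the graph, the choices are independent, except that the two retention indicators on an isolated edge have covariance $p^2h(x-y)/a_{xy}$. This is possible because the covariance is at most $\min(p,1-p)^2$ in absolute value. The resulting process has density $\rho$ and two-point function $\rho^2g_1(1+h)$. By (T2), its entropy is at most $I(Q_1)+1$.

If $\|g_1-g\|_W$ and $\|c\|_W$ are small, then $\inf_Dg>0$ allows the choice $h=(w+c)/(\rho^2g_1)-1$ on $D$. Hence $I^*<\infty$ and $\Psi$ is bounded on a ball of $W_0$. Convexity gives the linear bound, and compactness gives a minimizer.
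\end{proof}

From now on $P$ denotes any realization with $I(P)=I^*$, and $P_i$ its restriction to $\Lambda_i$. The process with independent blocks of laws $P_i$ and empty corridors has entropy at most $I^*+d/L$.

\subsection{Long-range perturbations}

The next estimate is the main step. It allows a change of fixed size in the structure factor, at a cost which vanishes when the change is small in $L^2\cap L^\infty$ in physical space.

\begin{proposition}\label{prop:Y}
There is $\eps_2>0$ with the following property. For every $\delta>0$ there is $\eta>0$ such that $\Psi(c)\le\delta$ for all $c\in Y$ with $\|\widehat c\|_\infty\le\eps_2$ and $\sigma(c)\le\eta$.
\end{proposition}

\begin{proof}
Put $\eps=s_-/32$ and $\cK=\{c\in Y:\|\widehat c\|_\infty\le\eps,\ \sigma(c)\le\eta\}$. We take $L$ large, and then $\eta$ small depending on $L$. Constants $C_L$ may depend on $L$, but not on $\eta$ or $c$; the other constants are also independent of $L$. We claim that for every $c\in\cK$ there are $Q^\sharp\in\cP_\rho$ and $c'\in\cK$ with
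\begin{equation}\label{claim}
I(Q^\sharp)\le I^*+C\delta_L,\qquad c_{Q^\sharp}=\tfrac12c-\tfrac18c'+O_W(\delta_L).
\end{equation}

\emph{Step 1: correlated blocks.} Let $\Sigma=\rho+k_*$, acting on $L^2(\Lambda_*)$. This is the covariance operator of independent blocks with laws $P_i$, and $s_-\le\Sigma\le s_+$ by \eqref{spec}. The identity
\[
\Sigma^{-1}=\rho^{-1}-\rho^{-2}k_*+\rho^{-2}k_*\Sigma^{-1}k_*
\]
shows that $\Sigma^{-1}-\rho^{-1}$ has a bounded block diagonal kernel.

Declare each block a \emph{source} or a \emph{target} by independent fair coins, and condition on these coins. Let $J$ and $J'$ be the projections onto the sources and the targets. Let $\mathsf C$ be the operator on $L^2(\Lambda_*)$ with kernel $c(x-y)$, and set $B=J'\Sigma^{-1}\mathsf C\Sigma^{-1}J$. Then $\|B\|_{\rm op}\le\eps/s_-^2$ and
\begin{equation}\label{B}
|B(x,y)|+\|B(x,\cdot)\|_2+\|B(\cdot,y)\|_2\le C_L\eta .
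\end{equation}
Fill the sources with independent samples $\xi_i$ of $P_i$. Write $\widetilde\xi_i=\xi_i-\rho1_{\Lambda_i}dx$, and define
\[
f_i(x)=\int B(x,y)\,\widetilde\xi_i(dy),\qquad f=\sum_{i\text{ source}}f_i .
\]
The $f_i$ are independent and centered. A block contains at most $C_L$ points, so \eqref{B} gives
\begin{equation}\label{f}
\|f_i\|_\infty+\|f_i\|_2\le C_L\eta,\qquad \sum_i\E f_i(x)^2\le C_L\eta^2,\qquad \E f(x)^4\le C_L\eta^4 .
\end{equation}
Let $\varphi(t)=\beta\sin(t/\beta)$ and $G=\varphi(f)-\E\varphi(f)$. We choose $\beta=\beta(L)>0$ so small that $|\langle G,\widetilde\xi_j\rangle|\le1/2$ for every hard-core configuration $\xi_j$ in a block. Given the sources, fill the targets independently with the laws
\[
\big(1+\langle G,\widetilde\xi_j\rangle\big)\,P_j(d\xi_j).
\]
Since $\E G=0$, block $j$ still has marginal law $P_j$. The conditional mean of $\widetilde\xi_j$ is $\Sigma G$ on $\Lambda_j$. The relative entropy of its conditional law with respect to $P_j$ is at most $s_+\int_{\Lambda_j}G^2$, whose mean is at most $C_L\eta^2$. Let $Q$ be the periodic process obtained by averaging over the coins. The chain rule and convexity give
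\begin{equation}\label{ent}
I(Q)\le I^*+d/L+C_L\eta^2 .
\end{equation}

\emph{Step 2: the nonlinear remainder.} Write $G=f+R$, where $R=\psi(f)-\E\psi(f)$ and $\psi(t)=\varphi(t)-t$. We have $\psi(0)=\psi'(0)=0$ and $|\psi''|\le1/\beta$. We show that, for bounded $b$ with compact support,
\begin{equation}\label{ES}
\Var\int bR\le C_L\eta^2\|b\|_2^2 .
\end{equation}
By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, this variance is at most the sum over $i$ of the second moments of
\[
\int b\,\big(\psi(f)-\psi(f-f_i)\big)=\int b\,\psi'(f-f_i)f_i+O\Big(\beta^{-1}\int|b|f_i^2\Big).
\]
Since $(\int|b|f_i^2)^2\le\|f_i\|_2^2\int b^2f_i^2$, the error terms contribute at most $C_L\eta^4\|b\|_2^2$. As $f-f_i$ is independent of $\xi_i$, the second moment of the first term is at most
\[
s_+\E\big\|1_{\Lambda_i}B^{\mathsf T}\big(b\,\psi'(f-f_i)\big)\big\|_2^2 .
\]
Replacing $f-f_i$ by $f$ changes the function in this norm pointwise by at most $C_L\eta(\int b^2f_i^2)^{1/2}$, by \eqref{B}. These changes again contribute at most $C_L\eta^4\|b\|_2^2$. The remaining sum is at most $C\|B\|_{\rm op}^2\,\E\int b^2\psi'(f)^2$, and \eqref{f} gives \eqref{ES}.

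\emph{Step 3: the covariance between blocks.} Call a kernel \emph{negligible} if its operator norm is at most $C_L\eta$, while its supremum and the $L^2$ norms of its rows are at most $C_L\eta^2$. Let $\widetilde\xi$ be the centered field of the sources. The kernels $\Cov(R,\widetilde\xi)$, $\Cov(R,f)$ and $\Cov(R,R)$ are negligible, for the following reasons.

The fields $\widetilde\xi$, $f$ and $R$ have covariance operators of norm at most $C_L$. By Cauchy--Schwarz, the operator bounds follow from \eqref{ES}, and the row bounds from $\E R(x)^2\le C_L\eta^4$. The latter estimate and \eqref{f} also bound the suprema of the last two kernels. For the first kernel we use $|\E[R(x)\mid\xi_i]|\le C_L\eta^2$, which follows from \eqref{f}, together with the fact that $\xi_i$ has intensity $\rho$.

Multiplication by $\Sigma$ on either side preserves negligibility. Between distinct blocks, the covariance of our process is
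\[
\Sigma\Cov(G,\widetilde\xi)+\Cov(\widetilde\xi,G)\Sigma+\Sigma\Cov(G,G)\Sigma .
\]
Up to negligible kernels and their transposes, this equals
\[
J'\mathsf CJ+J\mathsf CJ'+J'\mathsf CJ\Sigma^{-1}\mathsf CJ' .
\]
The last term has operator norm at most $\eps^2/s_-$, row norms at most $\eps\eta/s_-$, and supremum at most $\eta^2/s_-$. Deleting the diagonal blocks of a kernel changes its operator norm by at most $L^d$ times its supremum. The one-point function does not depend on the coins, so we may average the covariances over them. We obtain $k_Q=k_*+K_0+K_1$, where
\[
K_0(x,y)=\tfrac12c(x-y)\big(1_{\Lambda_*}(x)1_{\Lambda_*}(y)-\chi(x,y)\big),
\]
\[
\|K_1\|_{\rm op}\le\frac{\eps}{32}+C_L\eta,\qquad \sigma(K_1)\le\frac{\eta}{32}+C_L\eta^2 .
\]
For small $\eta$ we have $w_Q\le\|w\|_\infty+\rho^2+1$, and we apply Corollary \ref{cor:glue}. By \eqref{avg}, $\overline{\theta K_1\theta}\in\frac1{16}\cK$ for small $\eta$.

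Let $\theta_*=\theta1_{\Lambda_*}$, and let $a_n$ be its Fourier coefficients. Then
\[
\overline{\theta K_0\theta}(z)=\tfrac12c(z)\sum_{n\in\Z^d}|a_n|^2\cos(2\pi n\cdot z/L)+O_W(C_L\eta).
\]
Here $\sum|a_n|^2\le1$ and $a_0\ge1-C/L$. Multiplication by a cosine preserves the convex symmetric set $\cK$. Hence the first term lies in $\frac12c+\frac1{16}\cK$ for large $L$. Together with \eqref{ent}, this proves \eqref{claim}.

\emph{Step 4: iteration.} Let $c_0=c$ and $c_{n+1}=c_n'$, and let $Q_n^\sharp$ be the processes given by \eqref{claim}. For the mixture $\frac34\sum_{n\ge0}4^{-n}Q_n^\sharp$ the terms telescope. Thus $\Psi(\frac38c+h)\le C\delta_L$ for some $h=O_W(\delta_L)$. By convexity and Proposition \ref{prop:W},
\[
\Psi(\tfrac14c)\le\tfrac23\Psi(\tfrac38c+h)+\tfrac13\Psi(-2h)\le C\delta_L .
\]
Since $\delta_L\to0$, the proposition holds with $\eps_2=\eps/4$.
\end{proof}

\subsection{Existence and compactness of the minimizers}

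By Proposition \ref{prop:Y}, $\Psi\le1$ on a ball of $Y$, of radius $\eps_3$ say. From \eqref{dual} we obtain the \emph{coercivity inequality}
\begin{equation}\label{coercive}
1+\cE(v)\ge\eps_3\|\ell_v\|_{Y^*}\ge\eps_4\|v\|_X\qquad(v\in X_c).
\end{equation}
The second inequality follows by testing with $\operatorname{sign}v$ on a unit ball and its reflection. We call a linear functional $\ell$ on $Y$ a \emph{tangent} if $\ell\le\Psi$. Applying Proposition \ref{prop:Y} to fixed small multiples of $\pm c_n$, we see that every tangent is bounded and satisfies
\begin{equation}\label{cont}
\sup_n\|\widehat c_n\|_\infty<\infty\ \text{ and }\ \sigma(c_n)\to0\quad\Longrightarrow\quad\ell(c_n)\to0 .
\end{equation}

\begin{proposition}\label{prop:min}
For $V_N$ as in Theorem \ref{thm}, minimizers $v_N$ exist and $\cE(v_N)\to0$. The sequence $\ell_{v_N}$ is bounded in $Y^*$, and all its weak-$*$ cluster points are tangents.
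\end{proposition}

\begin{proof}
The hard core bounds the mass of $w_Q$ on unit cubes, uniformly in $Q$. Hence $\cE$ is Lipschitz for $\|\cdot\|_W$, and by \eqref{coercive} it has a minimizer on $V_N$. The sublevel sets of $\Psi$ are vaguely compact, being continuous images of compact subsets of $\cP_\rho$. The Fenchel--Moreau theorem applied to \eqref{dual} therefore gives $\inf_{X_c}\cE=-\Psi(0)=0$. By density, $\cE(v_N)\to0$. The other assertions follow from \eqref{coercive} and from $\ell_{v_N}\le\Psi+\cE(v_N)$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Throughout this section $\ell$ is an arbitrary tangent.

\subsection{Tangents are given by potentials}

\begin{lemma}\label{lem:rep}
There is $u\in X$ with $\ell=\ell_u$ on $W_0$. It has the properties in Theorem \ref{thm}(iii).
\end{lemma}

\begin{proof}
Let $h_n\in W_0$ be nonnegative, uniformly bounded and supported in a fixed ball, with $\int h_n\to0$. We first show that
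\begin{equation}\label{up}
\limsup_n\ell(h_n)\le0 .
\end{equation}
Apply Lemma \ref{lem:surgery}(b) to $P_0$ with the kernel $h_n(x-y)$, fill the blocks independently with the resulting law, and use Corollary \ref{cor:glue}. By \eqref{Theta}, as $n\to\infty$ with $L$ fixed,
\[
c_{Q^\sharp}=h_n+O_W(\delta_L+o(1)),\qquad I(Q^\sharp)\le I^*+2\delta_L+o(1).
\]
The constants may depend on the sequence, but not on $L$. Since $\ell\le\Psi$ and $\ell$ is bounded, $\limsup\ell(h_n)\le C\delta_L$. Letting $L\to\infty$ gives \eqref{up}.

Now let $F_n$ be symmetric subsets of a fixed bounded part of $D$, with $|F_n|\to0$. We repeat the construction with Lemma \ref{lem:surgery}(a). It gives the same entropy bound, and $c_{Q^\sharp}=-h_n+O_W(\delta_L+o(1))$, where $h_n$ is the average of the two-point function removed from the blocks, weighted by $\theta(x)\theta(y)$. For fixed $L$ this is a sequence of the type considered above, and $\liminf\ell(h_n)\ge-C\delta_L$. For large $L$, \eqref{Theta} gives $h_n\ge a1_{F_n}$ with $a=\frac12\inf_Dw>0$. Applying \eqref{up} to $h_n-a1_{F_n}$ yields
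\[
\liminf_n a\,\ell(1_{F_n})\ge-C\delta_L .
\]
Letting $L\to\infty$ and using \eqref{up} once more, we find that $\ell(1_{F_n})\to0$.

Thus $F\mapsto\ell(1_F)$ is countably additive and absolutely continuous on bounded symmetric sets. By the Radon--Nikodym theorem there is an even, locally integrable $u$ with $\ell=\ell_u$ on the compactly supported elements of $W_0$. Boundedness of $\ell$ gives $u\in X$, and the identity extends to $W_0$ by density.

Suppose that $\int_{B_j}|u|\ge a'>0$ for unit balls $B_j\subset D$ tending to infinity. We may assume that all the balls $\pm B_j$ are disjoint. The functions $c_n=n^{-1}\sum_{j\le n}1_{B_j\cup-B_j}\operatorname{sign}u$ are bounded in $L^1$ and have $\sigma(c_n)\to0$. But $\ell(c_n)\le-a'$, which contradicts \eqref{cont}.

Finally, consider $h\mapsto\ell(1_D\widehat h)$ on bounded even functions supported in a fixed ball. By \eqref{cont}, this functional is continuous under bounded convergence in $L^2$, so it is represented by an integrable function. For smooth $h$ we have $1_D\widehat h\in W_0$. The representing function is therefore, on this ball, a constant multiple of the Fourier transform of $u1_D$.
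\end{proof}

\subsection{Resampling in sparse windows}

To obtain the DLR equations we modify $P$ in a sparse random family of cubes. Revealing the configuration everywhere else makes these cubes weakly correlated, an effect familiar from pinning arguments \cite{Mon}. Auxiliary Poisson points reduce each local problem to a finite one.

Fix a cube $\Lambda$. By stationarity we may take $\Lambda=\Lambda_0$ for a suitable $L>1$. This $L$ is now fixed, and constants may depend on it. Let $\gamma$ have law $P$, and put $\xi_i=\gamma\cap\Lambda_i$ and $\omega=\gamma\setminus\Lambda$. Independently, take unit Poisson processes $\zeta_i$ on $\Lambda_i$ and uniform variables $\tau_i\in[0,1]$. For $0<t\le1/2$ put
\[
Z_i=\xi_i\cup\zeta_i,\qquad T_i=1_{\{\tau_i\le t\}} .
\]
Block $i$ is \emph{selected} if $T_i=1$. Let $\cG_t$ be the $\sigma$-algebra generated by $\gamma\setminus\Lambda_*$, all $\tau_i$, all $Z_i$, and the $\xi_i$ of the unselected blocks.

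Let $\pi_t$ be the conditional law of $\xi_0$ given these data with $\xi_0$ omitted. It is a law on the subsets of the finite set $Z_0$. It is independent of $\tau_0$, and on $\{T_0=1\}$ it is the conditional law given $\cG_t$. By martingale convergence, along a sequence $t\downarrow0$,
\begin{equation}\label{mart}
\pi_t\to\pi\quad\text{a.s.},
\end{equation}
where $\pi$ is the conditional law of $\xi_0$ given $(\omega,Z_0)$. We write $S$ for Shannon entropy.

\begin{lemma}\label{lem:window}
Replace each selected $\xi_i$, independently, by a subset $\xi_i'\subset Z_i$. Assume that this is done by a Markov kernel depending, in a translation covariant way, only on $Z_i$ and on the law of $\xi_i$ given $\cG_t$. Let $Q$ be the resulting process and $\pi_t'$ the image of $\pi_t$. Then
\[
I(Q)\le I^*-tL^{-d}\,\E\big[S(\pi_t')-S(\pi_t)\big].
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be a large cube made of $n$ period cells, and let $\cG_\Delta$ consist of the data generating $\cG_t$ inside $\Delta$. Given the $\tau_i$, compare the laws of $(\gamma,(Z_i\setminus\xi_i)_i)$ and $(\gamma',(Z_i\setminus\xi_i')_i)$ in $\Delta$ with independent unit Poisson processes. The first relative entropy is $H_\Delta(P)$, and the mean of the second is at least $H_\Delta(Q)$. The data $\cG_\Delta$ are the same in both cases. Under the reference law the selected subsets are conditionally uniform. The chain rule gives
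\[
H_\Delta(Q)-H_\Delta(P)\le S(\xi_\Delta\mid\cG_\Delta)-S(\xi'_\Delta\mid\cG_\Delta).
\]
We have $S(\xi'_\Delta\mid\cG_\Delta)\ge S(\xi'_\Delta\mid\cG_t)$ and $S(\xi_\Delta\mid\cG_\Delta)\le S(\xi_\Delta\mid\cG_t)+o(n)$. For the latter, expand both sides by the chain rule in lexicographic order. Every term on the right is at least $S(\xi_0\mid(\xi_j)_{j<0},\cG_t)$. The terms on the left are at most $\E|Z_0|\log2$, and they converge to this value away from the boundary, by martingale convergence.

Given $\cG_t$, the relative entropy of a joint law with respect to the product of its marginals decreases under a product of Markov kernels. Therefore
\[
S(\xi_\Delta\mid\cG_t)-S(\xi'_\Delta\mid\cG_t)\le nt\,\E\big[S(\pi_t)-S(\pi_t')\big].
\]
We divide by $nL^d$ and let $n\to\infty$.
\end{proof}

Let $\Lambda^-=\{x\in\Lambda:\dist(x,\Lambda^c)\ge1\}$.

\begin{lemma}\label{lem:pos}
The law of $\xi_0$ given $\omega$ has a $\Pi$-density $p(\xi\mid\omega)$. Almost surely $p(\emptyset\mid\omega)>0$, and $p(\{x\}\mid\omega)>0$ for a.e.\ $x\in\Lambda^-$.
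\end{lemma}

\begin{proof}
Toss a fair coin. Put $\xi^\circ=Z_0\setminus\xi$ if it shows heads and this set is hard-core and contained in $\Lambda^-$; otherwise put $\xi^\circ=\emptyset$. Let $\pi^\circ$ be the image of $\pi$ under this rule. We use Lemma \ref{lem:window} with the kernel that replaces $\xi$ by $\xi^\circ$ with probability $\kappa$.

In the resulting hard-core process $Q$, each block has been replaced with probability $\kappa t$ by a configuration independent of $\gamma$. Hence
\[
m_Q=\rho+O(\kappa t),\qquad k_Q(x,y)=(1+O(\kappa t))\,k(x-y)+O(\kappa t)\chi(x,y).
\]
Lemma \ref{lem:repair} gives $c_{Q^\sharp}=O_W(\kappa t)$, and so $I(Q)\ge I^*+\ell(c_{Q^\sharp})-C\kappa t\ge I^*-C'\kappa t$. By Lemma \ref{lem:window}, \eqref{mart} and dominated convergence,
\[
\E\,\frac{S((1-\kappa)\pi+\kappa\pi^\circ)-S(\pi)}{\kappa}\le C .
\]
By concavity the quotient is at least $-|Z_0|\log2$. As $\kappa\to0$ it tends to $+\infty$ unless $\pi^\circ\ll\pi$. By Fatou's lemma, $\pi^\circ\ll\pi$ almost surely. In particular $\pi(\emptyset)>0$.

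Let $N$ be a null set for the product of the law of $\omega$ with $\Pi$. The set $N^+$ of pairs $(\omega,Z)$ with $(\omega,\xi)\in N$ for some $\xi\subset Z$ is also null. On $\{\xi_0=\emptyset\}$ we have $Z_0=\zeta_0$, so the event $\{(\omega,Z_0)\in N^+,\ \xi_0=\emptyset\}$ has probability zero. As $\pi(\emptyset)>0$, so does $\{(\omega,Z_0)\in N^+\}$, and hence so does $\{(\omega,\xi_0)\in N\}$. The density $p$ therefore exists. Bayes' formula gives
\begin{equation}\label{bayes}
\pi(\xi)=p(\xi\mid\omega)\Big/\sum_{\xi'\subset Z_0}p(\xi'\mid\omega).
\end{equation}
Thus $p(\emptyset\mid\omega)>0$, and the law of $Z_0$ given $\omega$ is equivalent to $\Pi$. If $Z_0=\{x\}\subset\Lambda^-$, then $\pi^\circ(\{x\})=\frac12\pi(\emptyset)>0$, and so $\pi(\{x\})>0$.
\end{proof}

\subsection{The DLR equations}

\begin{proposition}\label{prop:dlr}
The process $P$ is a Gibbs state for the potential $u$ of Lemma \ref{lem:rep}.
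\end{proposition}

\begin{proof}
Let $\nu$ be a law on the hard-core subsets of a finite set $Z$. Let $\nu'$ be the unique maximizer of $S(\cdot)-\int U\,d(\cdot)$ among such laws with the same one-point occupation probabilities as $\nu$. We denote by $\Gamma(\nu)\ge0$ the gain in this functional from $\nu$ to $\nu'$. The maximal value is a finite concave function of the occupation probabilities on a polytope, so it is lower semicontinuous \cite[Theorem 10.2]{Rock}. Hence $\Gamma$ is lower semicontinuous in $\nu$.

\emph{Step 1: the competitor.} Given $\cG_t$, resample every selected block independently from $\nu'$, where $\nu$ is its conditional law. A point of positive occupation probability is almost surely at distance at least one from $\gamma\setminus\Lambda_*$, and the blocks are at distance at least one from each other. So the new process is hard-core.

The conditional mean of the configuration given $\cG_t$ is unchanged. Consequently the one-point function is still $\rho$, and only pairs with both points in selected blocks are affected. The two-point function changes by $A_t-K_t$. Here $A_t$ is supported on pairs in the same block, while $K_t$ vanishes on such pairs and
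\[
K_t(x,y)\,dx\,dy=\E\big[T_iT_j\Cov(\xi_i(dx),\xi_j(dy)\mid\cG_t)\big]\qquad\text{on }\Lambda_i\times\Lambda_j,\ i\ne j .
\]
The union of the $Z_i$ has a bounded two-point function. Therefore $|A_t|\le Ct$ and $|K_t|\le Ct^2$. In particular $\overline{A_t}\in W_0$, and
\begin{equation}\label{A}
\ell(\overline{A_t})=-tL^{-d}\,\E\int U\,d(\pi_t'-\pi_t).
\end{equation}

\emph{Step 2: the long-range error.} For bounded $b$ with compact support,
\[
\langle b,K_tb\rangle=\E\Var\Big(\sum_iT_i\langle b,\xi_i\rangle\,\Big|\,\cG_t\Big)-\sum_i\E\big[T_i\Var(\langle b,\xi_i\rangle\mid\cG_t)\big].
\]
Each of the two terms can only increase if we condition on the $\tau_i$ alone. By \eqref{spec}, both lie in $[0,ts_+\|b\|_2^2]$. Thus $\|K_t\|_{\rm op}\le ts_+$.

Next let $b(x,y)$ be bounded, with bounded support in $\Lambda_0\times(\Lambda_*\setminus\Lambda_0)$, and put
\[
R_x=\sum_{j\ne0}\frac{T_j-t}{1-t}\,\langle b(x,\cdot),\xi_j\rangle .
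\]
The terms with $T_j=1$ have coefficient one, and those with $T_j=0$ are $\cG_t$-measurable. Hence
\[
\iint K_tb=\E\Big[T_0\sum_{x\in Z_0}\big(1_{\{x\in\xi_0\}}-\mathbb P(x\in\xi_0\mid\cG_t)\big)R_x\Big].
\]
The $T_j$ are independent of each other and of $(\gamma,\zeta)$, and a block contains a bounded number of points of $\gamma$. So
\[
\E\sum_{x\in Z_0}R_x^2=\frac t{1-t}\,\E\sum_{x\in Z_0}\sum_{j\ne0}\langle b(x,\cdot),\xi_j\rangle^2\le Ct\iint b^2 .
\]
It follows that $|\iint K_tb|\le t\,\E\sum_{x\in Z_0}|R_x|\le Ct^{3/2}\|b\|_2$, and thus $\sigma(K_t)\le Ct^{3/2}$. By \eqref{avg} we may apply \eqref{cont} to $\overline{K_t}/t$. This gives
\begin{equation}\label{K}
\ell(\overline{K_t})=o(t).
\end{equation}

\emph{Step 3: local optimality.} After averaging the competitor over translations, Lemma \ref{lem:window} yields
\[
\ell(\overline{A_t}-\overline{K_t})\le\Psi(\overline{A_t}-\overline{K_t})\le-tL^{-d}\,\E\big[S(\pi_t')-S(\pi_t)\big].
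\]
With \eqref{A} and \eqref{K}, this says that $\E\,\Gamma(\pi_t)\to0$. By \eqref{mart} and Fatou's lemma, $\Gamma(\pi)=0$ almost surely.

Let $Z'\subset Z_0$ be the set of points with positive occupation probability under $\pi$. Consider the convex hull of the indicator vectors of the hard-core subsets of $Z'$. It is stable under lowering coordinates within the nonnegative orthant. Since $\pi(\emptyset)>0$, the occupation vector of $\pi$ is an interior point. Hence some law of full support has this occupation vector, and the maximizer $\pi$ has full support as well. Lagrange multipliers now give
\[
\pi(\xi)=\pi(\emptyset)\,e^{-U(\xi)}\prod_{x\in\xi}\frac{\pi(\{x\})}{\pi(\emptyset)} .
\]
This holds for all $\xi\subset Z_0$, both sides being zero when $\xi\not\subset Z'$. Take $\xi=Z_0$ and use \eqref{bayes}. Since the conditional law of $Z_0$ is equivalent to $\Pi$, we obtain \eqref{dlr} with
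\[
\Phi_\Lambda(x,\omega)=-\log\big(p(\{x\}\mid\omega)/p(\emptyset\mid\omega)\big).
\]
Conditioning the formula for $\Lambda'$ on the points in $\Lambda'\setminus\Lambda$ gives \eqref{cons}. Finally, take $\Lambda'$ so large that $\Lambda\subset(\Lambda')^-$. Then $\Phi_{\Lambda'}$ is finite a.e.\ on $\Lambda$ by Lemma \ref{lem:pos}. By \eqref{cons}, $\Phi_\Lambda(x,\omega)$ is finite exactly when $\dist(x,\omega)\ge1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm}]
The value $I^*$ is finite and attained by Proposition \ref{prop:W}. By Proposition \ref{prop:min} and the Banach--Alaoglu theorem there is a tangent $\ell$. Lemma \ref{lem:rep} provides $u$ and proves (iii). If $Q\in\cP_\rho$ and $w_Q-\rho^2\in W$, then $c_Q\in W_0$ and
\[
\cF_u(Q)-\cF_u(P)=I(Q)-I^*-\ell(c_Q)\ge\Psi(c_Q)-\ell(c_Q)\ge0 .
\]
Together with Proposition \ref{prop:dlr}, this proves (i).

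For every cube $\Lambda$ and a.e.\ $x,y\in\Lambda^-$ with $x-y\in D$, formula \eqref{dlr} gives
\[
e^{-u(x-y)}=\frac{p(\{x,y\}\mid\omega)\,p(\emptyset\mid\omega)}{p(\{x\}\mid\omega)\,p(\{y\}\mid\omega)} .
\]
The right side is determined by $P$. Hence all tangents agree with $\ell_u$ on $W_0$. By Proposition \ref{prop:min}, $\ell_{v_N}\to\ell_u$ pointwise on $W_0$. This proves (iv), because $u$ and $v_N$ are even.

Suppose finally that a realization $Q$ is an equilibrium state for $v\in X$. Comparison with $P$ gives $I(Q)=I^*$, and then $\ell_v\le\Psi$ on $W_0$. The directional derivative $\Psi'(c)=\lim_{t\downarrow0}\Psi(tc)/t$ is finite and sublinear on $Y$, since $\Psi$ is convex and bounded near zero. It satisfies $\Psi'\le\Psi$, and it dominates $\ell_v$ on $W_0$. By the Hahn--Banach theorem, $\ell_v$ extends to a tangent. Therefore $v=u$ a.e., which is (ii).
\end{proof}

\section{Classical potentials and the role of the hard core}\label{sec:scope}

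Call $v\in X$ \emph{classical} if $|v(z)|\le\psi(|z|)$ for a bounded decreasing function $\psi$ with $\int_1^\infty r^{d-1}\psi(r)\,dr<\infty$. A \emph{classical Gibbs measure} for $v$ is a stationary Gibbs state with $\Phi_\Lambda(x,\omega)=\sum_{y\in\omega}v(x-y)-\mu$ for a constant $\mu$. Such a measure has a bounded two-point function. We use two known facts about classical hard-core potentials. First, the classical Gibbs measures are exactly the stationary minimizers of $I(Q)+\frac12\int_Dv\,w_Q-\mu m_Q$, see \cite[Theorem 3.4]{Geo} and \cite[Section 2]{FH}. Second, every positive density below close packing is attained by one of them, for some $\mu$, see \cite[Section 4]{FH}.

\begin{corollary}
Under the assumptions of Theorem \ref{thm}, the pair $(\rho,g)$ is realized by a classical Gibbs measure of a classical potential if and only if $u$ is classical. In that case the potential is $u$.
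\end{corollary}

\begin{proof}
Such a realization is an equilibrium state, so its potential is $u$ by Theorem \ref{thm}(ii). Conversely, let $u$ be classical, and let $Q$ be a classical Gibbs measure for $u$ of density $\rho$. Fill the blocks with independent restrictions of $Q$ and apply Lemma \ref{lem:repair}. We obtain $Q_L\in\cP_\rho$ with $I(Q_L)\le I(Q)+C/L$ and
\[
w_{Q_L}-\rho^2=k_Q\,\overline{\theta\chi\theta}+O_W(1/L)\quad\text{on }D .
\]
The right side lies in $W$, so $\cF_u(P)\le\cF_u(Q_L)$. Since $u$ is integrable and $k_Q$ is bounded, \eqref{Theta} gives $\cF_u(P)\le\cF_u(Q)$ as $L\to\infty$. By the first fact above, $P$ is a classical Gibbs measure for $u$.
\end{proof}

Without a hard core, excess pairs can be carried by rare large clusters at vanishing entropy cost.

\begin{proposition}
Let $f\ge0$ be bounded with compact support and $\int f>0$, and let $g(z)=1+\int f(x)f(x+z)\,dx$. For every $\rho>0$, the pair $(\rho,g)$ is realized by stationary point processes without a hard core, but $I$ has no minimizer among them. In particular, no realization minimizes a finite free energy given by a pair potential.
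\end{proposition}

\begin{proof}
Let $\Xi_n$ be a Poisson process of intensity $\rho^2/n^2$. For large $n$, the Cox process $Q_n$ with random intensity
\[
\lambda_n(x)=\rho-\frac{\rho^2}{n}\int f+n\sum_{y\in\Xi_n}f(x-y)
\]
realizes $(\rho,g)$. By convexity, $I(Q_n)\le\E[\lambda_n\log\lambda_n-\lambda_n+1](0)$. The number of nonzero terms in the sum is Poisson with mean $O(n^{-2})$. Hence this bound tends to $\rho\log\rho-\rho+1$. That value is the minimum of $I$ at density $\rho$, and it is attained only by the Poisson process, for which $g\equiv1$. The last assertion follows because all realizations have the same pair energy.
\end{proof}

\section{Appendix}

\subsection{Modifications in a cube}

\begin{proof}[Proof of Lemma \ref{lem:surgery}]
(a) In the stationary process, the points having a partner at a displacement in $F$ have intensity at most $M|F|$. Every erased point lies within distance $\diam\Lambda$ of such a point, and a ball of this radius contains a bounded number of points. Hence $0\le m_\mu-m_{\mu'}\le C|F|$. Each erased point belongs to a bounded number of pairs, which gives the integral bound.

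The erased event $N$ has $\mu(N)\le M|\Lambda||F|$. If $p$ is the density of $\mu$, Jensen's inequality gives $-\int_Np\log p\,d\Pi\le\mu(N)\log(1/\mu(N))$. The contribution of the atom $\emptyset$ to the entropy is a continuous function of its mass. This proves the entropy bound.

(b) Let $\kappa=\frac12\iint h=O(\eta)$ and put
\[
\mu'=(1-\kappa)\mu+\frac12\iint\delta_{\{x,y\}}\,h(x,y)\,dx\,dy .
\]
The correlation functions are as stated. After normalization, the second term has $\Pi$-density at most $Me^{|\Lambda|}/\kappa$. Convexity gives the entropy bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Take any realization of $(\rho,g)$, and displace its points independently and uniformly in balls of radius $\eps<1/4$. The new process is stationary with density $\rho$, and its restriction to $\Lambda$ has a bounded $\Pi$-density. Its two-point function $w_\eps$ is at most $\|w\|_\infty$ and tends to $w$ in $L^1_{\rm loc}$. Hence the set
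\[
F_\eps=\{1-2\eps\le|z|<1\}\cup\{|z|\le\diam\Lambda:\ |w_\eps(z)-w(z)|>\eta/2\}
\]
has measure tending to zero. Lemma \ref{lem:surgery}(a) gives a hard-core law $\mu'$ of finite entropy with $w_{\mu'}(x,y)\le w(x-y)+\eta/2$ and $m_{\mu'}\to\rho$ uniformly. The kernel $h(x,y)=(w(x-y)-w_{\mu'}(x,y))_+$ satisfies $\sup_x\int h(x,y)\,dy\to0$. For small $\eps$, Lemma \ref{lem:surgery}(b) with this kernel gives the required law.
\end{proof}

\subsection{Restoring a constant density}

\begin{proof}[Proof of Lemma \ref{lem:repair}]
We overlay patches of higher density, as in Matheron's dead leaves model \cite{Mat}. If $\alpha\equiv0$, it suffices to average over translations, so we assume $\alpha>0$.

\emph{Construction.} Fix $\rho<\rho'<\rho''<\rho_1<\overline\rho(g)$. For $r\ge1$ let $A=[-r,r]^d$ and $A^+=[-r-1,r+1]^d$. Lemma \ref{lem:local} at density $\rho_1$ gives a hard-core law $\nu$ on $A$ with finite entropy, bounded $m_\nu$ and $w_\nu$, and $m_\nu\ge\rho''$. Take a Poisson process of pairs $(z,s)\in\R^d\times[0,1]$ with intensity $\lambda\alpha(z)\,dz\,ds$. Start from a sample of $Q$. At time $s$, delete all points in $z+A^+$ and insert an independent sample of $\nu$ in $z+A$. The result is a periodic hard-core process. Put
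\[
a(x)=\lambda\int_{x+A^+}\alpha,\qquad a^\circ(x)=\lambda\int\alpha(z)\,m_\nu(x-z)\,dz .
\]
On a translate of $A^+$, the function $\alpha$ varies by a factor at most $e^{4\sqrt d}$. Also $|A^+\setminus A|\le(d/r)|A^+|$. We can therefore fix $r$ so that $a^\circ\ge\rho'a$, and then fix $\lambda$ so that $\alpha/(\rho'-\rho)\le a\le C\alpha$. Both choices are independent of $Q$.

\emph{Density.} The new one-point function is $m_1=e^{-a}m_Q+(1-e^{-a})a^\circ/a$. Since $|m_Q-\rho|\le\alpha$,
\[
0\le e^{-a}\big((e^a-1)(\rho'-\rho)-\alpha\big)\le m_1-\rho\le C\alpha .
\]
Thin independently with retention probability $q=\rho/m_1$, and call the result $Q'$. Its one-point function is exactly $\rho$. Let $Q^\sharp$ be its average over translations, and let $\theta=qe^{-a}$. Then $0\le1-\theta\le C\alpha$.

\emph{Pairs.} If $|x-y|>\diam A^+$, the patches affecting $x$ are independent of those affecting $y$, and both are independent of the initial sample. Hence
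\[
w_{Q'}(x,y)=\rho^2+\theta(x)k_Q(x,y)\theta(y).
\]
If $|x-y|\le\diam A^+$, condition on the positions and times of the patches. The two-point function before thinning is then bounded by a constant. It equals $w_Q(x,y)$ unless $x$ or $y$ is covered, an event of probability $O(\alpha(x))$. In this range both sides of the last display are therefore $w_Q(x,y)+O(\alpha(x))$. Averaging over translations gives the formula for $c_{Q^\sharp}$.

\emph{Entropy.} Given the positions and times of the patches, a cube $\Delta$ is partitioned into its uncovered part and the visible parts of the sets $z+A^+$. These carry independent configurations. The uncovered part has entropy at most $H_\Delta(Q)$, and each other part has entropy at most $H(\nu)+|A^+|$. There are on average $\lambda\langle\alpha\rangle$ patches per unit volume. Convexity and (T1) give $I(Q^\sharp)\le I(Q)+C\langle\alpha\rangle$.
\end{proof}

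\end{document}
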